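\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)},itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Co}{\operatorname{Co}}

\title[Realizing fundamental groups of Calabi-Yau spaces]
{Realizing the global and local fundamental groups of Calabi-Yau spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which groups occur as the fundamental group of the regular
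locus of a projective klt Calabi-Yau variety $X$, together with all
possible images of its local fundamental groups. This characterizes the
homomorphisms $\pi_1(X_{\reg})\to\pi_1(X)$. We also solve the same
problem for klt Fano varieties and for irreducible Calabi-Yau varieties
of even dimension, and the answers in these two cases coincide. The
restrictions rest on theorems of Fu-Guo-Song-Wang and Braun. The
constructions are new and elementary.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

By the theorems of Yau \cite{Yau} and Cheeger-Gromoll \cite{CG}, a compact
K\"ahler manifold with $c_1=0$ has almost abelian fundamental group. For a
singular variety $X$ there are several groups to consider. The regular
locus has a fundamental group $\Gamma$, each singular point contributes a
conjugacy class of subgroups of $\Gamma$, and $\pi_1(X)$ is obtained by
killing these subgroups.

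The size of all these groups is now understood. Braun \cite{Braun} showed
that the local groups of klt singularities are finite, and that $\Gamma$
is finite for a klt Fano variety. Following the decomposition theory of
\cite{GKP,GGK,HP}, and using the RCD structure constructed by
Guo-Song-Sturm \cite{GSS}, Fu-Guo-Song-Wang \cite{FGSW} proved that
$\Gamma$ is almost abelian for a klt Calabi-Yau variety.
Braun-Figueroa \cite{BF} extended this to klt pairs with nef anti-log
canonical divisor, and Fu-Song \cite{FS} obtained almost nilpotence in the
log canonical case. For special manifolds in the sense of Campana, the
corresponding statements appear in the preprints \cite{OAI,JL}.

These theorems do not see finite-index information. In particular, they
say nothing about how the local groups sit inside $\Gamma$, although this
is what separates $\pi_1(X_{\reg})$ from $\pi_1(X)$. The purpose of this
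paper is to determine exactly which configurations occur.

\bigskip

As in \cite{FGSW}, a \emph{projective Calabi-Yau variety} is a connected
normal complex projective variety $X$ with klt singularities and
$K_X\equiv0$. A \emph{family} in a group is a nonempty collection of
subgroups which is closed under conjugation and under passage to
subgroups. If $X$ is a normal variety, a subgroup of $\pi_1(X_{\reg})$ is
called \emph{local} if it is conjugate to a subgroup of the image of
\[
 \pi_1(U\cap X_{\reg})\longrightarrow\pi_1(X_{\reg})
\]
for a small conical neighborhood $U$ of some point of $X$. The local
subgroups form a family $\cF(X)$. We say that $X$ \emph{realizes} a pair
$(\Gamma,\cF)$ if some isomorphism $\pi_1(X_{\reg})\simeq\Gamma$ carries
$\cF(X)$ onto $\cF$.

A group $\Gamma$ is \emph{almost abelian of complex type} if it has a
normal subgroup $\Lambda\simeq\Z^{2q}$ of finite index such that
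$\Lambda\otimes\R$ has a complex structure invariant under conjugation by
$\Gamma$. The case $q=0$ is that of finite groups. Our main result says
that, apart from this condition, there is no restriction at all on the
local subgroups other than their finiteness.

\begin{theorem}\label{thm:main}
Let $\cF$ be a family in a group $\Gamma$. The following are equivalent.
\begin{enumerate}
\item The pair $(\Gamma,\cF)$ is realized by a projective Calabi-Yau
variety $X$.
\item The group $\Gamma$ is almost abelian of complex type, and every
member of $\cF$ is finite.
\end{enumerate}
In this case, $X$ can be chosen with $K_X\sim0$, with terminal quotient
singularities, and with singular locus of arbitrarily large codimension.
\end{theorem}

This determines the possible relations between the two groups studied in
\cite{FGSW}.

\begin{theorem}\label{thm:maps}
A homomorphism $\rho:\Gamma\to Q$ is isomorphic to
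$\pi_1(X_{\reg})\to\pi_1(X)$ for some projective Calabi-Yau variety $X$ if
and only if $\Gamma$ is almost abelian of complex type, $\rho$ is
surjective, and $\ker\rho$ is generated by elements of finite order.
\end{theorem}

The varieties in Theorem~\ref{thm:main} are quotients of products, so it
is natural to ask what happens for the irreducible factors. Following
\cite{GKP,GGK}, a projective variety $X$ of dimension $n\ge2$, with
canonical singularities and $K_X\sim0$, is an \emph{irreducible Calabi-Yau
variety} if no finite quasi-\'etale cover of $X$ has a nonzero reflexive
$p$-form with $0<p<n$. In even dimension, the holomorphic Lefschetz
formula gives an obstruction, as it does for Fano varieties. Our last
result shows that it is the only one.

\begin{theorem}\label{thm:irreducible}
Let $\cF$ be a family in a group $G$. The following are equivalent.
\begin{enumerate}
\item The pair $(G,\cF)$ is realized by a klt Fano variety.
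\item The pair $(G,\cF)$ is realized by an irreducible Calabi-Yau variety
of even dimension.
\item The group $G$ is finite, and $\cF$ contains all cyclic subgroups.
\end{enumerate}
Every such pair is also realized by an irreducible Calabi-Yau variety of
odd dimension. In all cases, quotient singularities suffice.
\end{theorem}

We should be plain about the scope of these results. They are converses
to the theorems of \cite{FGSW} and \cite{Braun}, and they do not reach the
depth of those theorems, which we use as inputs. We impose no bound on the
dimension. Nor do we settle the irreducible case in odd dimension, which
contains the question of which finite groups act freely on a simply
connected manifold with holonomy $SU(n)$.

The constructions adapt classical ideas. Invariant complete intersections
go back to Godeaux and Serre \cite{Serre}. Serre makes a whole finite
group act freely at once, which in general needs too many equations for the
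canonical class to vanish. We instead remove one subgroup $H$ at a time,
and ask only that $H$ itself have no fixed point. In a multiple of the
regular representation, the equations needed for this make the canonical
class exactly zero, and every proper subgroup keeps its fixed points. If
$H$ is not cyclic, there is room to make the variety Fano. The pieces are
then assembled by multiplicative induction, a standard tool for
transformation groups \cite{tD}. The analogous problem of prescribing
fixed points on discs was studied by Oliver \cite{Oliver}. The complex
type condition, and its compatibility with projectivity, are known from the
work of Baues-Riesterer \cite{BR} on almost abelian K\"ahler groups.

Section~\ref{sec:local} interprets the local subgroups as isotropy groups
and proves the necessity statements. In Section~\ref{sec:finite}, we
construct finite group actions with prescribed isotropy.
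Theorems~\ref{thm:main} and~\ref{thm:maps} are proved in
Section~\ref{sec:infinite}, and Theorem~\ref{thm:irreducible} in
Section~\ref{sec:irreducible}.

\section{Local subgroups and isotropy}\label{sec:local}

\subsection{The covering space description}
For an action of $\Gamma$ on a nonempty space $W$, set
\[
 \cF(\Gamma,W)=\{H\subset\Gamma:W^H\ne\emptyset\}.
\]

\begin{lemma}\label{lem:isotropy}
Let $\Gamma$ act faithfully, holomorphically and properly discontinuously
on a connected normal complex space $W$, with quotient $p:W\to X$. Suppose
that $M=p^{-1}(X_{\reg})$ is the universal cover of $X_{\reg}$. Then
$\cF(X)=\cF(\Gamma,W)$. Moreover, $\Gamma\to\pi_1(X)$ is surjective, and
its kernel is generated by the members of $\cF(X)$.
\end{lemma}
\begin{proof}
Let $w\in W$, let $U$ be a small conical neighborhood of $p(w)$, and let
$V$ be the component of $p^{-1}(U)$ containing $w$. By properness, the
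stabilizer of $V$ is $\Gamma_w$. By normality, $V\cap M$ is connected.
Hence the image of $\pi_1(U\cap X_{\reg})$ is conjugate to $\Gamma_w$,
which proves the first assertion.

The universal cover of $X$ is normal, so its regular locus is connected.
This gives surjectivity. Let $N$ be the normal subgroup generated by all
$\Gamma_w$. Since each $U$ is contractible, $N$ lies in the kernel.
Conversely, $\Gamma/N$ acts freely and properly discontinuously on $W/N$.
Thus $W/N\to X$ is a covering, and $\Gamma\to\Gamma/N$ factors through
$\pi_1(X)$.
\end{proof}

If $X$ is klt, then $\pi_1(U\cap X_{\reg})$ is finite by
\cite[Theorem 1]{Braun}, and the Grauert-Remmert theorem extends the
universal cover of $X_{\reg}$ to a space $W$ as in
Lemma~\ref{lem:isotropy}; see \cite[Section 4.1]{FGSW}. When $\Gamma$ is
finite and $X$ is projective, $W\to X$ is a finite quasi-\'etale map of
projective varieties. Our examples will arise in the opposite way.

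\begin{lemma}\label{lem:quotient}
Let $\Gamma$ act holomorphically and properly discontinuously on a simply
connected complex manifold $W$. Suppose that the fixed locus of every
nonidentity element has codimension at least two. Then the regular locus
of $X=W/\Gamma$ is the image of the free locus, and $X$ realizes
$(\Gamma,\cF(\Gamma,W))$.
\end{lemma}
\begin{proof}
Each stabilizer is finite, is locally linearizable, and contains no
pseudo-reflection. By the Chevalley-Shephard-Todd theorem, the image of a
point is smooth exactly when its stabilizer is trivial. The complement of
the free locus is analytic of codimension at least two, so the free locus
is simply connected. Now apply Lemma~\ref{lem:isotropy}.
\end{proof}

\subsection{The necessary conditions}
We use the following form of \cite[Theorem 1.3]{FGSW}: if $X$ is a
projective Calabi-Yau variety, then $\pi_1(X_{\reg})$ contains
$\Z^{2\widetilde q(X)}$ with finite index, where $\widetilde q(X)$ is the
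supremum of $h^1(X',\cO_{X'})$ over connected finite quasi-\'etale covers
$X'\to X$.

\begin{proposition}\label{prop:necessary}
In Theorem~\ref{thm:main}, \textup{(i)} implies \textup{(ii)}.
\end{proposition}
\begin{proof}
The local subgroups are finite by Braun's theorem. By the result just
quoted, $\Gamma$ has a normal subgroup $\Lambda\simeq\Z^{2q}$ of finite
index. Let $U\to X_{\reg}$ be the corresponding finite \'etale cover. It
is an open subset of a normal projective variety, with complement of
codimension at least two. A general complete intersection curve $C$ is
therefore smooth, projective and contained in $U$. The Lefschetz theorem
for quasi-projective varieties \cite{GM} shows that
$\pi_1(C)\to\pi_1(U)$ is surjective. Thus
\[
 \operatorname{Hom}(\Lambda,\mathbb Q)=H^1(U,\mathbb Q)
 \longrightarrow H^1(C,\mathbb Q)
\]
is an injective morphism of mixed Hodge structures, and $H^1(U,\mathbb Q)$
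is pure of weight one \cite{Deligne}. Its Weil operator is a complex
structure commuting with the deck transformations. Dualizing gives the
required complex structure on $\Lambda\otimes\R$.
\end{proof}

\begin{proposition}\label{prop:lefschetz}
In Theorem~\ref{thm:irreducible}, each of \textup{(i)} and \textup{(ii)}
implies \textup{(iii)}.
\end{proposition}
\begin{proof}
Let $X$ realize $(G,\cF)$, and put $n=\dim X$. In the Fano case, $G$ is
finite by \cite[Theorem 2]{Braun}. In the Calabi-Yau case, each
quasi-\'etale cover has rational singularities and no reflexive one-forms.
Hence $\widetilde q(X)=0$, and $G$ is again finite.

Let $W\to X$ be the associated Galois quasi-\'etale cover, and let
$W'\to W$ be a $G$-equivariant projective resolution. In the Fano case,
Kawamata-Viehweg vanishing and rationality of the singularities give
$H^i(W',\cO_{W'})=0$ for $i>0$. In the Calabi-Yau case, $W'$ has no
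holomorphic $p$-forms for $0<p<n$. Its holomorphic $n$-forms are the
multiples of the pullback of a generator of $H^0(X,K_X)$, so they are
$G$-invariant. By Hodge symmetry, the holomorphic Lefschetz number of each
$g\in G$ is $1$ in the first case and $1+(-1)^n=2$ in the second. Since it
is nonzero, $g$ fixes a point of $W'$ \cite{AB}, and hence a point of $W$.
Lemma~\ref{lem:isotropy} gives $\langle g\rangle\in\cF$.
\end{proof}

\section{Finite group actions with prescribed isotropy}\label{sec:finite}

We write $\PP(V)$ for the space of lines in a vector space $V$.

\subsection{Removing one subgroup}
\begin{lemma}\label{lem:block}
Let $H$ be a nontrivial finite group, let $N\ge4$, and let
\[
 V=\C[H]^{\oplus N}\oplus V',
\]
where the representation $V'$ has no one-dimensional constituent and may
be zero. Suppose that the $H$-invariant forms of degree $d$ have no common
zero in $\PP(V)$. Then the common zero locus $Z$ of $N$ general such forms
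is smooth and simply connected, and
\begin{equation}\label{eq:adjunction}
 K_Z=\cO_Z(Nd-\dim V).
\end{equation}
Moreover, $\cF(H,Z)$ consists exactly of the proper subgroups of $H$.
The hypothesis on the degree always holds for $d=|H|$.
\end{lemma}
\begin{proof}
By Bertini's theorem, $Z$ is a smooth complete intersection of dimension
$\dim V-N-1\ge3$. The Lefschetz theorem and adjunction give the first
assertions.

The $H$-fixed locus of $\PP(V)$ is the union of the subspaces
$\PP(V_\chi)$, where $\chi$ runs over the characters $H\to\C^*$. Each
character occurs once in $\C[H]$, so these subspaces have dimension $N-1$.
Since our linear system has no base point, $N$ general members have no
common zero on any of them. Thus $Z^H=\emptyset$. If $K\subsetneq H$, then
\[
 \dim V^K\ge N[H:K]\ge2N.
\]
Hence $N$ hypersurfaces have a common point in $\PP(V^K)$, and
$Z^K\ne\emptyset$.

Finally, given $v\ne0$, choose a linear form $\ell$ which is nonzero on
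the orbit of $v$. Then $\prod_{h\in H}h^*\ell$ is an invariant form of
degree $|H|$ which does not vanish at $v$.
\end{proof}

Taking $V'=0$ and $d=|H|$, we obtain a manifold $Z_H$ whose canonical
bundle is trivial by \eqref{eq:adjunction}.

\subsection{Multiplicative induction}
Let $H$ be a subgroup of a finite group $G$, and let $Z$ be an
$H$-variety. Set
\[
 \Co_H^G(Z)=\{f:G\to Z\ :\ f(hg)=hf(g)\text{ for }h\in H,\ g\in G\}.
\]
This variety is isomorphic to $Z^{[G:H]}$, and $G$ acts on it by
$(g_0f)(g)=f(gg_0)$.

\begin{lemma}\label{lem:induction}
Let $\cF$ be a family in $G$. For each subgroup $H\notin\cF$, let $T_H$ be
an $H$-variety on which exactly the proper subgroups of $H$ have fixed
points. Then
\[
 T=\prod_{H\notin\cF}\Co_H^G(T_H)
\]
satisfies $\cF(G,T)=\cF$. An empty product is understood to be a point.
\end{lemma}
\begin{proof}
A point $f\in\Co_H^G(T_H)$ is fixed by $K\subset G$ if and only if
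$f(hgk)=hf(g)$ for all $h\in H$, $g\in G$ and $k\in K$. Evaluation at
representatives of the double cosets gives
\[
 \Co_H^G(T_H)^K\simeq\prod_{g\in H\backslash G/K}T_H^{\,H\cap gKg^{-1}}.
\]
This set is empty exactly when a conjugate of $K$ contains $H$. If
$K\in\cF$, that happens for no $H\notin\cF$. If $K\notin\cF$, it happens
for $H=K$.
\end{proof}

\subsection{The volume form and the singularities}
Recall that the \emph{age} of a linear map of finite order, with
eigenvalues $e^{2\pi ia_j}$ and $0\le a_j<1$, is $\sum_j a_j$. It is at
most the codimension of the fixed subspace. By the Reid-Tai criterion
\cite{Reid}, the quotient by a finite linear group without
pseudo-reflections is terminal if every nonidentity element has age
greater than one.

\begin{proposition}\label{prop:finite}
Let $\cF$ be a family in a finite group $G$, let $\chi:G\to\C^*$ be a
character, and let $c\ge2$ be an integer. There is a simply connected
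projective $G$-manifold $Y$, with a nowhere vanishing holomorphic volume
form $\Omega_Y$, such that
\begin{enumerate}
\item $\cF(G,Y)=\cF$;
\item $g^*\Omega_Y=\chi(g)\Omega_Y$ for all $g\in G$;
\item every $g\ne1$ has age at least $c$ at each of its fixed points.
\end{enumerate}
\end{proposition}
\begin{proof}
Subgroups outside $\cF$ are nontrivial. Let $Y_1$ be given by
Lemma~\ref{lem:induction} with $T_H=Z_H$. It is simply connected, has
trivial canonical bundle, and satisfies (i). These properties are
preserved when we multiply by a simply connected manifold with trivial
canonical bundle and a $G$-fixed point. We use two such factors.

Let $S$ be a projective K3 surface, and let $Y_2$ be the product of copies
of $S$ indexed by $G\times\{1,\ldots,c\}$, with $G$ permuting the factors.
The small diagonal is fixed. At a fixed point of an element $g$ of order
$r\ge2$, the tangent space is the sum of $2c|G|/r$ copies of the regular
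representation of $\langle g\rangle$. The age is therefore
\[
 \frac{2c|G|}{r}\cdot\frac{r-1}{2}\ge c.
\]

Let $\chi_0$ be the character by which $G$ acts on the volume form of
$Y_1\times Y_2$, and put $\psi=\chi\chi_0^{-1}$ and $e=4|G|$. On the Fermat
hypersurface
\[
 Y_3=\{x_1^e+\cdots+x_e^e=0\}\subset\PP^{e-1},
\]
let $g$ act by multiplying $x_1$ by $\psi(g)$. The divisor $\{x_1=0\}$ is
fixed pointwise, and the residue volume form is multiplied by $\psi(g)$.
Since ages add in products, $Y=Y_1\times Y_2\times Y_3$ has all the
required properties.
\end{proof}

\section{The realization of almost abelian groups}\label{sec:infinite}

Throughout this section, $\Gamma$ is almost abelian of complex type, with
lattice $\Lambda$. Put
\[
 V=\Lambda\otimes\R,\qquad m=[\Gamma:\Lambda],\qquad G=\Gamma/m\Lambda.
\]

\subsection{The abelian factor}
\begin{lemma}\label{lem:abelian}
There are a complex structure on $V$ and a properly discontinuous action
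of $\Gamma$ by complex affine maps, such that $\Lambda$ acts by its own
translations and $A=V/m\Lambda$ is an abelian variety. A subgroup of
$\Gamma$ fixes a point of $V$ if and only if it is finite.
\end{lemma}
\begin{proof}
Since $H^2(\Gamma/\Lambda,V)=0$, the extension obtained from $\Gamma$ by
pushing out along $\Lambda\to V$ splits. This gives an affine action
extending the translations, whose linear part is the conjugation action.
It is properly discontinuous because $\Lambda$ has finite index. Thus
stabilizers are finite. Conversely, a finite subgroup fixes the barycenter
of any of its orbits.

An invariant complex structure and an invariant Hermitian metric give an
invariant nondegenerate alternating form on $V$. The invariant alternating
forms are a subspace defined over $\mathbb Q$, so one of them, say $E$, is
both nondegenerate and integral on $\Lambda$. Write
$E(u,v)=\langle Bu,v\rangle$ for an invariant inner product. Then $B$ is
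invertible and skew-adjoint, and
\[
 J=B(-B^2)^{-1/2}
\]
is an invariant complex structure with $E(Ju,Jv)=E(u,v)$ and $E(u,Ju)>0$
for $u\ne0$. Hence $E$ polarizes $(V,J)/m\Lambda$.
\end{proof}

\subsection{Separating finite subgroups}
Write $\overline H$ for the image in $G$ of a subgroup $H\subset\Gamma$.
Since $\Lambda$ is torsion-free, a finite subgroup injects into
$\Gamma/\Lambda$, and hence into $G$. The reason for passing from
$\Lambda$ to $m\Lambda$ is the following.

\begin{lemma}\label{lem:separate}
If $H,K\subset\Gamma$ are finite and $\overline H=\overline K$, then $H$
and $K$ are conjugate in $\Gamma$.
\end{lemma}
\begin{proof}
We write $\Lambda$ additively, and denote conjugation by a dot. For
$k\in K$, let $h(k)\in H$ be the element with the same image in $G$. Then
$h(k)=(m\,a(k))\,k$ for a unique $a(k)\in\Lambda$. Since $h$ is a
homomorphism,
\[
 a(kk')=a(k)+k\cdot a(k').
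\]
Summing over $k'$, we find $|K|a(k)=s-k\cdot s$, where
$s=\sum_{k'\in K}a(k')$. As $|K|$ divides $m$, the element $b=(m/|K|)s$
belongs to $\Lambda$. It satisfies $m\,a(k)=b-k\cdot b$, which says that
$h(k)=bkb^{-1}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:maps}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:necessary}, it remains to realize a pair
satisfying (ii). The collection
$\overline\cF=\{\overline K:K\in\cF\}$ is a family in $G$. Equip $V$ with
the structure of Lemma~\ref{lem:abelian}. The complex determinant of the
linear part defines a character $\delta$ of $G$. Given $c\ge2$, let $Y$ be
provided by Proposition~\ref{prop:finite} for $\overline\cF$,
$\chi=\delta^{-1}$ and $c$. Set
\[
 W=V\times Y,\qquad X=W/\Gamma=(A\times Y)/G.
\]
Then $W$ is simply connected, the diagonal action is properly
discontinuous, and $X$ is normal and projective.

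A subgroup $H\subset\Gamma$ fixes a point of $W$ if and only if it is
finite and $\overline H\in\overline\cF$. By Lemma~\ref{lem:separate}, this
is equivalent to $H\in\cF$. Hence $\cF(\Gamma,W)=\cF$.

A nonidentity element with a fixed point has finite order, so its image in
$G$ is nontrivial. It therefore has age at least $c$ at every fixed point,
and its fixed locus has codimension at least $c$. By
Lemma~\ref{lem:quotient}, $X$ realizes $(\Gamma,\cF)$ and its singular
locus has codimension at least $c$. It is terminal by the Reid-Tai
criterion. Finally, the product of a constant volume form on $V$ with
$\Omega_Y$ is $\Gamma$-invariant. It descends to a nowhere vanishing form
on $X_{\reg}$, so $K_X\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
The conditions are necessary by Theorem~\ref{thm:main} and
Lemma~\ref{lem:isotropy}. Conversely, the finite subgroups of $\ker\rho$
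form a family $\cF$ in $\Gamma$, and by hypothesis they generate
$\ker\rho$. Choose $X$ realizing $(\Gamma,\cF)$. By
Lemma~\ref{lem:isotropy}, the map $\pi_1(X_{\reg})\to\pi_1(X)$ is the
quotient by $\ker\rho$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:necessary} uses $K_X\equiv0$ only through almost
abelianity. By \cite{BF}, that property holds for every projective klt
variety with $-K_X$ nef. Theorems~\ref{thm:main} and~\ref{thm:maps}
therefore describe this larger class as well.
\end{remark}

\section{Fano and irreducible Calabi-Yau varieties}\label{sec:irreducible}

Let $G$ be finite, and let $\cF$ be a family containing all its cyclic
subgroups.

\subsection{Fano manifolds with prescribed isotropy}
\begin{lemma}\label{lem:fano-block}
Let $H\subset G$ be noncyclic. There is a smooth complete intersection
$F_H$ with an $H$-action, on which exactly the proper subgroups of $H$
have fixed points, such that $-K_{F_H}=\cO(a)$ for a positive multiple $a$
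of $|G|$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:block} with $N=4|G|$. If $H$ is nonabelian, it has
an irreducible representation $R$ of dimension at least two. Take
$V'=R^{\oplus N}$ and $d=|H|$. Then \eqref{eq:adjunction} gives
$a=N\dim R$.

If $H$ is abelian, take $V'=0$ and let $d$ be the exponent of $H$. In
coordinates diagonalizing the action, the $d$-th powers of the coordinates
are invariant and have no common zero. Since $H$ is not cyclic, $d<|H|$,
and $a=N(|H|-d)$ is positive.
\end{proof}

\begin{proposition}\label{prop:fano}
There is a Fano $G$-manifold $F$, of dimension at least four and of either
prescribed parity, such that
\begin{enumerate}
\item $\cF(G,F)=\cF$, and $\dim F^H>0$ for every $H\in\cF$;
\item the fixed locus of every $g\ne1$ has codimension at least three;
\item the $G$-invariant sections of $-K_F$, for its natural linearization,
have no common zero.
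\end{enumerate}
\end{proposition}
\begin{proof}
Let
\[
 F_0=\prod_{H\notin\cF}\Co_H^G(F_H)\times\prod_{g\in G}\PP^{4|G|-1},
\]
where $G$ permutes the factors of the last product. In that product, the
small diagonal is fixed and has positive dimension, while each
nonidentity element has fixed locus of codimension at least three.
Together with Lemma~\ref{lem:induction}, this proves (i) and (ii) for
$F_0$.

By construction, $-K_{F_0}\simeq L^{|G|}$ for a very ample line bundle $L$
whose isomorphism class is $G$-invariant. For $D\in|L|$, the divisor
$\sum_{g\in G}g^*D$ is invariant and anticanonical. Its defining section
transforms by a character $\psi_D$ of $G$. The divisor depends
continuously on $D$, and $|L|$ is connected, so $\psi_D=\psi$ is
independent of $D$. Since $D$ can be chosen to miss any given orbit, the
$\psi$-eigensections of $-K_{F_0}$ have no common zero.

Let $F_1=F_0^{|G|}$, with the diagonal action. Exterior products of
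$\psi$-eigensections are invariant, because $\psi^{|G|}=1$. Thus $F_1$
satisfies (i)-(iii). Finally, take $F=F_1\times\PP^1$ or
$F=F_1\times\PP^2$, with trivial action on the last factor, to obtain the
required parity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:irreducible}}
By Proposition~\ref{prop:lefschetz}, we may assume (iii). Let $F$ be given
by Proposition~\ref{prop:fano}. It is simply connected, being a product of
simply connected manifolds. The map $F\to F/G$ is quasi-\'etale, so $F/G$
is a klt Fano variety. It realizes $(G,\cF)$ by Lemma~\ref{lem:quotient}.

Next, let $s$ be a general invariant section of $-K_F$, and let $Y$ be its
zero locus. By Bertini's theorem, $Y$ is smooth, and its dimension $n\ge3$
can be given either parity. The Lefschetz theorem shows that $Y$ is simply
connected and that
\[
 H^0(Y,\Omega_Y^p)=H^0(F,\Omega_F^p)=0\qquad(0<p<n).
\]
The residue of the meromorphic form $s^{-1}$ is a $G$-invariant nowhere
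vanishing volume form on $Y$.

Since $Y$ is ample, it meets every closed subvariety of positive
dimension. Proposition~\ref{prop:fano}(i) therefore gives
$\cF(G,Y)=\cF$. By Proposition~\ref{prop:fano}(ii), nonidentity elements
have fixed loci of codimension at least two in $Y$. Hence $X=Y/G$ realizes
$(G,\cF)$ by Lemma~\ref{lem:quotient}. It is klt with $K_X\sim0$, and is
thus canonical.

By purity of the branch locus, every connected finite quasi-\'etale cover
of $X$ is \'etale over $X_{\reg}$. As $\pi_1(X_{\reg})=G$, such a cover has
the form $Y/H$ for a subgroup $H\subset G$. Its reflexive forms pull back
injectively to holomorphic forms on $Y$, so they vanish in degrees
$0<p<n$. Thus $X$ is an irreducible Calabi-Yau variety, and the proof is
complete.\qed

\end{document}
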